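\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{The exact stability region of PI controllers\\ for the general Saint-Venant equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all the gains for which a proportional-integral (PI) controller at the downstream end of a channel makes a fluvial steady state of the nonlinear Saint-Venant equations exponentially stable in the $H^2$ norm. The friction, the slope and the length are arbitrary. Outside two bounded rectangles of the gain plane, the answer is given by explicit inequalities, in which friction and slope enter through a single integral. Inside these rectangles it is given by a finite count of signs, and an example shows that no threshold on the integral gain can replace this count. In particular, the sufficient conditions of Hayat are necessary if and only if there is no friction, which answers his question on their optimality. Our condition also gives the exponential stability of slowly varying trajectories, and we prove that the assumption of slow variation cannot be removed.
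\end{abstract}

\tableofcontents

\section*{Introduction}
The Saint-Venant equations \cite{SV} are the standard model for a reach of a navigable river or of an irrigation canal. The water level in such a reach is commonly regulated by a downstream gate, driven by a proportional-integral (PI) controller. The first question in tuning this controller is to know which pairs of gains make the flow stable.

For a flat channel without friction the answer is known. It was found by Bastin, Coron and Tamasoiu \cite{BCT} for the linearized system, and the nonlinear system is treated in \cite[Section 2.2.4]{BC16}. A sharp condition is also known for a scalar nonlinear transport equation \cite{CH}. With friction or slope the steady states are in general not uniform, and the available conditions on the gains are only sufficient. The linearized system was studied in \cite{XS}, and the nonlinear system with friction but no slope in \cite{BC19}. Building on the Lyapunov function of Hayat and Shang \cite{HS}, Hayat \cite{Hayat} then gave explicit conditions valid for any friction, slope and length, both for steady states and for slowly varying trajectories. This approach was extended to cascades of channels in \cite{HHS}. To our knowledge the conditions of \cite{Hayat} are still the weakest known for the nonlinear system on one channel. The conclusion of that paper asks whether they are optimal when there is friction or slope.

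Sharp criteria are more accessible for linear systems. Frequency-domain methods for canals are developed in \cite{LF}, and the unstable eigenvalues of linear $2\times2$ systems with static boundary conditions are counted in \cite{HWZ,BABM}. For quasilinear hyperbolic systems, however, linear stability does not in general imply nonlinear stability \cite{CN}. In the theory of traveling waves, this gap is closed by high-frequency damping estimates \cite{RZ,FR,FRYZ}.

In this paper we combine these points of view to obtain a necessary and sufficient condition for the nonlinear system. It turns out that the slope alone does not change the stability region, whereas any amount of friction enlarges it. We compute in closed form the set of proportional gains that belong to a stabilizing pair.

Section \ref{s1} presents the model and the results. Section \ref{s2} contains the proofs of the two main theorems. Two technical lemmas and the two counterexamples are proved in the Appendix.

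\section{Model description}\label{s1}
The height $H$ and the velocity $V$ of the water in a rectangular channel $[0,L]$ satisfy
\begin{equation}\label{SVeq}
\begin{split}
&\partial_tH+\partial_x(HV)=0,\\
&\partial_tV+V\partial_xV+g\partial_xH+\frac{kV^2}{H}-C(x)=0,
\end{split}
\end{equation}
where $g$ is the gravity, $k\ge0$ the friction coefficient and $C\in C^2([0,L])$ the slope. We write
\[
c=\sqrt{gH},\qquad \lambda_1=c+V,\qquad \lambda_2=c-V,
\]
and we call a state \emph{fluvial} if $H>0$ and $0<V<c$. The characteristic speeds are then $\lambda_1>0$ and $-\lambda_2<0$. The inflow $HV(t,0)=Q_0(t)$ is imposed and the outflow is controlled.

\subsection{Control goal and target trajectories}
The aim is to hold $H(t,L)$ at a given level $H_c>0$. For a constant inflow $Q>0$, the corresponding steady state $(H^*_Q,V^*_Q)$ solves
\begin{equation}\label{steady}
HV=Q,\qquad \frac{gH-V^2}{H}\,H'=C-\frac{kV^2}{H},\qquad H(L)=H_c.
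\end{equation}
Let $\mathcal Q$ be the set of $Q>0$ for which this solution exists and is fluvial on $[0,L]$. This set is open, and $Q\mapsto(H_Q^*,V_Q^*)$ is locally Lipschitz from $\mathcal Q$ to $C^3([0,L])^2$.

A \emph{target trajectory} is a fluvial solution $(H_1,V_1)\in C^0([0,\infty);H^3(0,L)^2)$ of \eqref{SVeq} with $H_1V_1(t,0)=Q_0(t)$ and $H_1(t,L)=H_c$. Given a compact interval $I\subset\mathcal Q$, we say that it is \emph{$\delta$-slow in $I$} if
\begin{equation}\label{slow}
Q_0(t)\in I\quad\text{and}\quad \big\|(H_1,V_1)(t,\cdot)-(H^*_{Q_0(t)},V^*_{Q_0(t)})\big\|_{H^3}\le\delta\qquad\text{for all }t\ge0.
\end{equation}
Steady states are $0$-slow. The trajectories considered in \cite{Hayat} satisfy \eqref{slow} with $\delta$ proportional to $\|\partial_tQ_0\|_{C^3}$, see \cite[Proposition 1.1 and Remark 1.1]{Hayat}.

\subsection{Control design and main results}
We use the gate model and the PI controller of \cite{Hayat}. Let $k_p$ and $k_I$ be the gains, let $v_G>0$ be the constant of the gate, and set
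\[
a=v_G(1+k_p),\qquad b=v_Gk_I .
\]
The closed loop consists of \eqref{SVeq} and
\begin{equation}\label{BC}
\begin{split}
HV(t,0)&=Q_0(t),\\
HV(t,L)&=H_1V_1(t,L)+a\,(H(t,L)-H_c)-bZ,\qquad \dot Z=H_c-H(t,L).
\end{split}
\end{equation}
If the target is a steady state and $b\neq0$, the term $H_1V_1(t,L)$ is a constant that can be absorbed in $Z$, and \eqref{BC} is the usual PI control. An initial datum in $H^2(0,L)^2\times\R$ is \emph{compatible} if it satisfies the two boundary conditions and their first time derivatives, the derivatives of $(H,V,Z)$ being computed from the equations.

\begin{defn}
A target trajectory is \emph{exponentially stable for the $H^2$ norm} if there are $\nu,M,\gamma>0$ with the following property. Let $\mathcal N(t)=\|(H-H_1,V-V_1)(t,\cdot)\|_{H^2}+|Z(t)|$. For every $t_0\ge0$ and every compatible datum at time $t_0$ with $\mathcal N(t_0)\le\nu$, the system \eqref{SVeq}, \eqref{BC} has a unique solution in $C^0([t_0,\infty);H^2(0,L)^2\times\R)$, and $\mathcal N(t)\le Me^{-\gamma(t-t_0)}\mathcal N(t_0)$ for $t\ge t_0$.
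\end{defn}

We now attach some quantities to each $Q\in\mathcal Q$. In these formulas $H,V,c,\lambda_1,\lambda_2$ are those of the steady state. Let
\begin{equation}\label{kappa}
\kappa=\frac12\int_0^L\frac{kV\,(2c^2+V^2)}{Hc\,(c^2-V^2)}\,dx,
\end{equation}
and, with $c$ and $V$ taken at $x=L$,
\begin{equation}\label{alpha}
\alpha_1=\frac{c^2-V^2}{V+c\coth\kappa},\qquad
\alpha_2=\frac{c^2-V^2}{V+c\tanh\kappa},\qquad
\alpha_3=\frac{c^2-V^2}{V}.
\end{equation}
If $k=0$, then $\alpha_1=0$ and $\alpha_2=\alpha_3$. If $k>0$, then $0<\alpha_1<\lambda_2(L)<\alpha_2<\alpha_3$. Our first condition is
\begin{equation}\tag{C1}\label{C1}
a>-\alpha_1\text{ and }b>0,\qquad\text{or}\qquad a<-\alpha_2\text{ and }b<0.
\end{equation}

The second condition involves a scalar Riccati equation. Set
\begin{equation}\label{mi}
\sigma=\frac1{\lambda_1}+\frac1{\lambda_2},\qquad
m_1=\frac{kV(2c-V)}{2cH\lambda_1}-\frac{H'}{4H},\qquad
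m_2=\frac{kV(2c+V)}{2cH\lambda_2}+\frac{H'}{4H}.
\end{equation}
For $\Re s\ge0$, let $r(x,s)$ solve
\begin{equation}\label{ric}
\partial_xr=-s\sigma r+(1-r)(m_2-m_1r),\qquad r(0,s)=1,
\end{equation}
and define
\begin{equation}\label{Y}
Y(s)=\Y(r(L,s)),\qquad\text{where}\quad \Y(r)=\frac{1-r}{r/\lambda_1(L)+1/\lambda_2(L)}.
\end{equation}
We will see that $Y$ is well defined and that, under \eqref{C1}, the function $\omega\mapsto\Re Y(i\omega)+a$ has finitely many positive zeros $\omega_1,\dots,\omega_n$, with $n\ge0$. Let $\iota_j=1$ if this function passes from negative to positive values at $\omega_j$, $\iota_j=-1$ if it does the opposite, and $\iota_j=0$ if it keeps its sign. With $b_j=\omega_j\Im Y(i\omega_j)$, the second condition is
\begin{equation}\tag{C2}\label{C2}
b\notin\{b_1,\dots,b_n\}\qquad\text{and}\qquad\sum_{j\,:\,b_j/b>1}\iota_j=0 .
\end{equation}

\begin{thm}[Necessary and sufficient condition]\label{th1}
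Let $(a,b)\in\R^2$ and let $I\subset\mathcal Q$ be a compact interval, possibly a single point. The following statements are equivalent.
\begin{enumerate}
\item[(i)] There is $\delta>0$ such that every target trajectory that is $\delta$-slow in $I$ is exponentially stable for the $H^2$ norm.
\item[(ii)] For every $Q\in I$, the steady state $(H_Q^*,V_Q^*)$ is exponentially stable for the $H^2$ norm.
\item[(iii)] Conditions \eqref{C1} and \eqref{C2} hold for every $Q\in I$.
\end{enumerate}
\end{thm}

Condition \eqref{C2} matters only for a bounded set of gains.

\begin{thm}[Explicit form]\label{th2}
Let $Q\in\mathcal Q$. The number
\[
b_*=\sup\big\{\omega\,|\Im Y(i\omega)|\ :\ \omega\ge0,\ \Re Y(i\omega)\notin(\alpha_1,\alpha_2)\big\}
\]
is finite. If $(a,b)$ lies outside the two rectangles
\begin{equation}\label{rect}
(-\alpha_1,0)\times(0,b_*]\qquad\text{and}\qquad(-\alpha_3,-\alpha_2)\times[-b_*,0),
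\end{equation}
then the steady state is exponentially stable for the $H^2$ norm if and only if \eqref{C1} holds.
\end{thm}

\subsection{Comparison with existing results}
For a steady state, the sufficient condition of \cite[Theorem 1.3 and Corollary 1]{Hayat} reads, in our notation,
\begin{equation}\label{old}
a>0\text{ and }b>0,\qquad\text{or}\qquad a<-\alpha_3\text{ and }b<0.
\end{equation}
For a time-dependent target, $\alpha_3$ is evaluated in \cite{Hayat} on the trajectory, which changes it by $O(\delta)$. The rectangles \eqref{rect} are empty when $k=0$, so Theorem \ref{th2} settles the question of optimality at once.

\begin{cor}
Let $Q\in\mathcal Q$, with any slope and any length.
\begin{itemize}
\item If $k=0$, condition \eqref{old} is necessary and sufficient for exponential stability.
\item If $k>0$, it is never necessary. For instance $k_p=-1$ is stabilizing with every $k_I>0$.
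\item In both cases, a gain $k_p$ belongs to some stabilizing pair $(k_p,k_I)$ if and only if
\[
v_G(1+k_p)\notin[-\alpha_2,-\alpha_1].
\]
\end{itemize}
\end{cor}

The interval $[-\alpha_3,0]$ left out by \eqref{old} does not depend on $\kappa$. The interval that must really be excluded shrinks exponentially fast to the point $-\lambda_2(L)$ as $\kappa\to\infty$.

One could hope that, for each $a$, condition \eqref{C2} reduces to a lower bound on $|b|$. This is false.

\begin{prop}\label{p1}
There are $k>0$, $L>0$, a smooth slope, $Q\in\mathcal Q$ and $a<-\alpha_2$ such that the steady state is exponentially stable for all $b<0$ with $|b|$ small enough or large enough, but not for all $b<0$.
\end{prop}

\subsection{Case of a time-varying inflow: slowness is needed}
In Theorem \ref{th1} the number $\delta$ depends on the gains. This cannot be avoided, even under \eqref{old}. In particular, the assumption of slow variation cannot be dropped.

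\begin{prop}\label{p2}
Let $k=0$ and $C=0$, and let $I\subset\mathcal Q$ be a compact interval with nonempty interior. For every $\delta>0$ there are a smooth target trajectory, $\delta$-slow in $I$, and $a_0>0$ such that this trajectory is not exponentially stable for any $a\in(0,a_0)$ and $b\in\R$.
\end{prop}

Propositions \ref{p1} and \ref{p2} are proved in Appendices \ref{appC} and \ref{appD}.

\section{Exponential stability for the $H^2$ norm}\label{s2}
We first choose variables adapted to the boundary conditions, then state three lemmas, and finally prove the theorems. The letter $K$ denotes positive constants that may change from line to line.

\subsection{A change of variables}
In the variable $W=(H,HV)$, system \eqref{SVeq} reads $\partial_tW+F(W)\partial_xW+S(W,x)=0$, with
\[
F(W)=\begin{pmatrix}0&1\\ \lambda_1\lambda_2&\lambda_1-\lambda_2\end{pmatrix},\qquad
S(W,x)=\begin{pmatrix}0\\ kV^2-C(x)H\end{pmatrix}.
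\]
Let $W_1$ be the target, $U=(h,q)=W-W_1$, $z=-Z$ and $\xi=(U,z)$. Then
\begin{gather}
\partial_tU+F(W)\partial_xU+BU=0,\label{pert}\\
q(t,0)=0,\qquad q(t,L)=ah(t,L)+bz,\qquad \dot z=h(t,L),\label{lbc}
\end{gather}
where $B=\int_0^1D_W[F(\cdot)\partial_xW_1+S(\cdot,x)](W_1+yU)\,dy$. Note that the conditions \eqref{lbc} are exactly linear and do not depend on the target.

We set $\|\xi\|_p^2=\|U\|_{H^p}^2+|z|^2$. For small perturbations, $\|\xi\|_2$ is equivalent to $\mathcal N$. We also write $\tn{f(t)}_2=\sum_{j\le2}\|\partial_t^jf(t)\|_{H^{2-j}}$, and $X(J)=\bigcap_{j\le2}C^j(J;H^{2-j}(0,L))$ for a time interval $J$.

Fix $Q\in\mathcal Q$, with steady state $W^*=W_Q^*$, and let $B^*$ be the value of $B$ for $W_1=W^*$ and $U=0$. The linearized system is $\dot\xi=\A\xi$ on $\mathcal H=L^2(0,L)^2\times\R$, complexified when needed, where
\begin{gather*}
\A\xi=\big(-F(W^*)\partial_xU-B^*U,\ h(L)\big),\\
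\D(\A)=\{\xi:\ U\in H^1,\ q(0)=0,\ q(L)=ah(L)+bz\}.
\end{gather*}
Since $F(W^*)$ is invertible, the graph norm of $\D(\A^2)$ is equivalent to $\|\cdot\|_2$. By \eqref{steady}, the linearized equations are $\partial_th+\partial_xq=0$ and
\begin{equation}\label{linq}
\partial_tq+\partial_x\big(\lambda_1\lambda_2h+(\lambda_1-\lambda_2)q\big)+\frac{2kV}{H}q-\frac{3kV^2+\lambda_1\lambda_2H'}{H}h=0 .
\end{equation}
We define $u=(u_1,u_2)=\mathcal T(W^*)U$ by
\begin{equation}\label{T}
h=\frac{u_1}{\lambda_1}+\frac{u_2}{\lambda_2},\qquad q=u_1-u_2 .
\end{equation}
For any fluvial state, $\mathcal TF\mathcal T^{-1}=\operatorname{diag}(\lambda_1,-\lambda_2)$. The flux in \eqref{linq} equals $\lambda_1u_1+\lambda_2u_2$. Put $e_1=\partial_tu_1/\lambda_1+\partial_xu_1$ and $e_2=\partial_tu_2/\lambda_2-\partial_xu_2$. The first equation is $e_1+e_2=0$, and the first two terms of \eqref{linq} add up to $\lambda_1e_1-\lambda_2e_2+\lambda_1'u_1+\lambda_2'u_2$. As $HV$ is constant,
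\[
\lambda_1'-\lambda_2\frac{H'}{H}=\lambda_2'-\lambda_1\frac{H'}{H}=-\frac{cH'}{2H}.
\]
The linearized equations therefore become
\begin{equation}\label{linu}
\frac{\partial_tu_1}{\lambda_1}+\partial_xu_1=-m_1u_1+m_2u_2,\qquad
\frac{\partial_tu_2}{\lambda_2}-\partial_xu_2=m_1u_1-m_2u_2,
\end{equation}
with $m_1,m_2\in C^2([0,L])$ given by \eqref{mi}. The boundary conditions become
\begin{equation}\label{bcu}
u_1=u_2\ \text{ at }x=0,\qquad \Big(1+\frac a{\lambda_2}\Big)u_2=\Big(1-\frac a{\lambda_1}\Big)u_1-bz\ \text{ at }x=L .
\end{equation}
The sum $m=m_1+m_2\ge0$ is the integrand in \eqref{kappa}. We set
\[
\tau=\int_0^L\sigma\,dx,\qquad\theta=e^{-2\kappa},\qquad R=\frac{1-a/\lambda_1(L)}{1+a/\lambda_2(L)}\quad(\text{for }a\ne-\lambda_2(L)).
\]
These are the duration of a round trip in the channel, the attenuation of a short wave during this trip, and its reflection coefficient at the gate.

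The real M\"obius map $\Y$ has its pole outside the closed unit disc and decreases on $[-1,1]$. For $\varrho\le1$ it thus maps $\{|r|\le\varrho\}$ onto the closed disc with diameter $[\Y(\varrho),\Y(-\varrho)]$. Moreover
\begin{equation}\label{values}
\Y(1)=0,\quad\Y(\theta)=\alpha_1,\quad\Y(0)=\lambda_2(L),\quad\Y(-\theta)=\alpha_2,\quad\Y(-1)=\alpha_3 .
\end{equation}
The polynomial $a\mapsto(1+a/\lambda_2(L))^2-\theta^2(1-a/\lambda_1(L))^2$ has a positive leading coefficient, and its roots are $-\Y(\pm\theta)$. Hence
\begin{equation}\label{HF}
a\notin[-\alpha_2,-\alpha_1]\iff a\neq-\lambda_2(L)\ \text{ and }\ \theta|R|<1 .
\end{equation}

Finally, for $s\in\mathbb C$ let $\varphi(x,s)$ solve
\begin{equation}\label{phi}
\varphi_1'=-\Big(\frac s{\lambda_1}+m_1\Big)\varphi_1+m_2\varphi_2,\qquad
\varphi_2'=\Big(\frac s{\lambda_2}+m_2\Big)\varphi_2-m_1\varphi_1,\qquad\varphi(0)=(1,1),
\end{equation}
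and define the entire function
\[
\Delta(s)=\Big[(as+b)\Big(\frac{\varphi_1}{\lambda_1}+\frac{\varphi_2}{\lambda_2}\Big)-s(\varphi_1-\varphi_2)\Big]_{x=L}.
\]
By variation of constants, the equation $(s-\A)\xi=\xi^0$ reduces to two linear equations for $u_1(0)$ and $z$, with determinant $\pm\Delta(s)$. So $s$ is an eigenvalue of $\A$ if $\Delta(s)=0$, and $s$ lies in the resolvent set otherwise.

\subsection{Three useful lemmas}
The first lemma is a frequency-domain form of the Lyapunov function of \cite{HS,Hayat}.

\begin{lem}\label{lem1}
For $\Re s\ge0$, the function $\varphi_2$ does not vanish on $[0,L]$, and $r=\varphi_1/\varphi_2$ solves \eqref{ric} with $|r|\le1$. If $k>0$ and $s\ne0$, then $|r(L,s)|<1$.
\end{lem}
\begin{proof}
Let $\rho=\exp\int_0^x(m_1-m_2)$. From \eqref{phi},
\[
\Big(\rho\,\big(|\varphi_2|^2-|\varphi_1|^2\big)\Big)'=\rho\Big[2\Re s\Big(\frac{|\varphi_1|^2}{\lambda_1}+\frac{|\varphi_2|^2}{\lambda_2}\Big)+m|\varphi_1-\varphi_2|^2\Big]\ge0 .
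\]
Thus $|\varphi_1|\le|\varphi_2|$, and $\varphi_2\neq0$ because $\varphi\ne0$. Equation \eqref{ric} follows from \eqref{phi}. If $k>0$, then $m>0$. In that case $|r(L,s)|=1$ forces $r\equiv1$, and \eqref{ric} gives $s=0$.
\end{proof}

In particular $Y$ is holomorphic near the closed right half-plane. The second lemma describes the high frequencies and is proved in Appendix \ref{appA}.

\begin{lem}\label{lem2}
Let $\psi=\varphi\exp\big(-\int_0^x(s/\lambda_2+m_2)\big)$. There are real vectors $p_0,p_1\in\R^2$ such that, uniformly as $|s|\to\infty$ with $\Re s\ge-1$,
\[
\psi(L,s)=\begin{pmatrix}\theta e^{-s\tau}\\1\end{pmatrix}+\frac{p_0+p_1e^{-s\tau}}{s}+O(|s|^{-2}).
\]
\end{lem}

It has two immediate consequences. For $\Re s\ge-1$,
\begin{equation}\label{Dasy}
\frac{\Delta(s)}{s}\,e^{-\int_0^L(s/\lambda_2+m_2)}=\Big(1+\frac a{\lambda_2(L)}\Big)-\Big(1-\frac a{\lambda_1(L)}\Big)\theta e^{-s\tau}+O(|s|^{-1}).
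\end{equation}
For $\Re s\ge0$,
\begin{equation}\label{Yasy}
Y(s)=\Y(\theta e^{-s\tau})+\frac{\Y_1(e^{-s\tau})}{s}+O(|s|^{-2}),
\end{equation}
where $\Y_1$ is a rational function with real coefficients and no pole in the closed unit disc.

The third lemma allows us to return to the nonlinear system. We call $\xi=(U,z)$ an \emph{$\eps$-solution} on $J$ if $U\in X(J)$ and $\xi$ solves \eqref{pert}--\eqref{lbc} for some $W,B\in X(J)$ with
\[
\tn{W-W^*}_2+\tn{B-B^*}_2\le\eps\quad\text{on }J .
\]

\begin{lem}\label{lem3}
Assume that $a\notin[-\alpha_2,-\alpha_1]$. There are $\eps_0,\gamma_0,K_0>0$ such that, for every $\eps_0$-solution $\xi$, some locally absolutely continuous function $\mathcal V(t)$ satisfies
\[
K_0^{-1}\|\xi\|_2^2\le\mathcal V\le K_0\|\xi\|_2^2,\qquad \dot{\mathcal V}\le-\gamma_0\|\xi\|_2^2+K_0\|\xi\|_0^2 .
\]
\end{lem}

This is a damping estimate in the sense of \cite{RZ,FR}. Its proof is in Appendix \ref{appB}.

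\subsection{Proof of Theorem \ref{th1}}
Statement (i) implies (ii) because steady states are $0$-slow. We first give the spectral meaning of (iii), and then prove (ii)$\Rightarrow$(iii) and (iii)$\Rightarrow$(i).

\paragraph{Step 1: counting the eigenvalues.}
\emph{Assume that $a\notin[-\alpha_2,-\alpha_1]$. We claim that $\Delta$ has no zero in $\{\Re s\ge0\}$ if and only if \eqref{C1} and \eqref{C2} hold.}

By Lemma \ref{lem1}, $\varphi_1/\lambda_1+\varphi_2/\lambda_2\neq0$ on this half-plane. So $\Delta(0)=0$ exactly when $b=0$, and we may assume that $b\ne0$. The other zeros of $\Delta$ in the half-plane are those of
\[
f(s)=\frac{Y(s)+a}{b}+\frac1s .
\]
On $(0,\infty)$ the function $f$ is real. It tends to $+\infty$ at $0$ and, by \eqref{Yasy}, to $(\lambda_2(L)+a)/b$ at infinity. If \eqref{C1} fails, this last limit is negative and $f$ has a positive zero.

Assume now \eqref{C1}. By \eqref{Yasy} and \eqref{values}, the distance from $Y(s)$ to the disc with diameter $[\alpha_1,\alpha_2]$ tends to $0$ as $|s|\to\infty$. Hence $\Re f(s)>0$ for large $|s|$. In particular the function $\omega\mapsto\Re Y(i\omega)+a$, which is analytic on $\R$, has finitely many zeros. For $\omega>0$, the number $f(i\omega)$ lies on the imaginary axis only at the $\omega_j$, where
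\[
f(i\omega_j)=\frac{i}{\omega_j}\Big(\frac{b_j}{b}-1\Big).
\]
Thus $f$ vanishes on the imaginary axis if and only if $b$ is one of the $b_j$.

Suppose that it does not. For small $\varrho>0$, follow the quarter circle from $\varrho$ to $i\varrho$, the segment from $i\varrho$ to $i/\varrho$, and the quarter circle from $i/\varrho$ to $1/\varrho$. The image of this path under $f$ starts and ends on the positive real axis. It avoids the half-line $i(0,\infty)$ on the small arc, where $f(s)\sim1/s$, and on the large arc, where $\Re f>0$. It meets this half-line exactly at the $\omega_j$ with $b_j/b>1$, with clockwise crossing number $\operatorname{sgn}(b)\,\iota_j$. Since $f(\bar s)=\overline{f(s)}$, the argument principle shows that the number of zeros of $f$ with $\Re s>0$ is
\[
2\operatorname{sgn}(b)\sum_{j\,:\,b_j/b>1}\iota_j .
\]
This proves the claim.

\paragraph{Step 2: (ii) implies (iii).}
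Let $W^*$ be exponentially stable with rate $\gamma$, and let $\xi^0\in\D(\A^2)$ be real. The perturbation $\eps\xi^0$ satisfies the boundary conditions exactly, and their time derivatives up to $O(\eps^2)$. These last two conditions are affine in $\partial_xh(0)$ and $\partial_xh(L)$ respectively, with coefficient $-(gH-V^2)\ne0$. We can therefore make the datum compatible by adding to $h$ a smooth function of size $O(\eps^2)$ that vanishes at $0$ and $L$.

Let $\eps\xi_\eps(t)$ be the resulting solution. Then $\xi_\eps(t)\in\D(\A)$ and
\[
\|\xi_\eps(t)\|_2\le Ke^{-\gamma t}\big(\|\xi^0\|_2+O(\eps)\big),\qquad \|\dot\xi_\eps-\A\xi_\eps\|_0=O(\eps e^{-2\gamma t}).
\]
For $\Re s>-\gamma$, its Laplace transform satisfies $(s-\A)\hat\xi_\eps(s)=\xi^0+O(\eps)$ in $\mathcal H$. If $\Delta(s)\ne0$, we let $\eps\to0$ and use the weak lower semicontinuity of the norm to get
\[
\|(s-\A)^{-1}\xi^0\|_2\le\frac{K\|\xi^0\|_2}{\Re s+\gamma}.
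\]
This extends to complex $\xi^0$ by linearity. By \eqref{Dasy}, $\Delta\not\equiv0$. Fix $s_1$ with $\Delta(s_1)\ne0$. The operator $(s_1-\A)^{-2}$ is an isomorphism from $\mathcal H$ onto $\D(\A^2)$ that commutes with the resolvent. Hence
\begin{equation}\label{res}
\|(s-\A)^{-1}\|_{\mathcal L(\mathcal H)}\le\frac K{\Re s+\gamma}\qquad\text{if }\Re s>-\gamma\text{ and }\Delta(s)\ne0 .
\end{equation}
The zeros of $\Delta$ are isolated, and the resolvent is unbounded near each of them. So $\Delta$ has no zero with $\Re s>-\gamma$. By Step 1, it only remains to exclude $a\in[-\alpha_2,-\alpha_1]$.

Suppose that $a$ is in this interval and $a\neq-\lambda_2(L)$. Then $\theta|R|\ge1$ by \eqref{HF}, so $1-R\theta e^{-s\tau}$ has a zero $s_0$ with $\Re s_0\ge0$. By \eqref{Dasy} and Hurwitz's theorem, $\Delta$ has zeros $s_0+2\pi ij/\tau+o(1)$ as the integer $j$ tends to infinity. This is a contradiction.

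Suppose that $a=-\lambda_2(L)$. For large real $s$, define $\xi$ by $u_1=0$, $u_2=xe^{s(x-L)/\lambda_2(L)}$ and $z=0$. It belongs to $\D(\A)$ by \eqref{bcu}. We have $\|\xi\|_0\ge s^{-1/2}/K$, while $\|(s-\A)\xi\|_0\le K$ by \eqref{linu}. This contradicts \eqref{res}.

\paragraph{Step 3: stability of the linear system and of its perturbations.}
Fix $Q$ for which \eqref{C1} and \eqref{C2} hold. As $a\neq-\lambda_2(L)$, the conditions \eqref{bcu} determine the incoming waves, and $\A$ generates a strongly continuous semigroup on $\mathcal H$ (see \cite[Appendix A]{BC16}). Its orbits in $\D(\A^2)$ are $0$-solutions. By Lemma \ref{lem3} and Gronwall's lemma, there is $T>0$ such that
\[
\|e^{T\A}\xi\|_2\le\tfrac12\|\xi\|_2+K\|\xi\|_0\qquad\text{for all }\xi\in\D(\A^2).
\]
Let $\Pi_j$ be finite-rank orthogonal projections of $\D(\A^2)$ that increase to the identity. The embedding $\D(\A^2)\subset\mathcal H$ is compact, so $\mathrm{Id}-\Pi_j\to0$ in $\mathcal L(\D(\A^2),\mathcal H)$. Hence $e^{T\A}-e^{T\A}\Pi_j$ has norm less than $1$ on $\D(\A^2)$ for large $j$.

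A semigroup that is at distance less than $1$ from a compact operator at some time is quasi-compact. A quasi-compact semigroup decays exponentially if its generator has no eigenvalue in $\{\Re s\ge0\}$ (see \cite[Section V.3]{EN} for both facts). By Step 1, $e^{t\A}$ thus decays exponentially on $\D(\A^2)$. Conjugating with $\A^{-2}$, we see that it does so on $\mathcal H$ as well.

Therefore $\mathcal W(\xi)=\int_0^\infty\|e^{t\A}\xi\|_0^2\,dt$ is a bounded nonnegative quadratic form on $\mathcal H$. An $\eps$-solution satisfies $\xi(t)\in\D(\A)$ and $\|\dot\xi-\A\xi\|_0\le K\eps\|\xi\|_2$, so that
\[
\frac d{dt}\mathcal W(\xi)\le-\|\xi\|_0^2+K\eps\|\xi\|_2^2,\qquad
\frac d{dt}\big(\mathcal V+K_0\mathcal W(\xi)\big)\le-(\gamma_0-KK_0\eps)\|\xi\|_2^2 .
\]
As $\mathcal V+K_0\mathcal W$ is equivalent to $\|\xi\|_2^2$, there are $\eps_Q,M_Q,\gamma_Q>0$ such that every $\eps_Q$-solution on $J$ satisfies
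\begin{equation}\label{decay}
\|\xi(t)\|_2\le M_Qe^{-\gamma_Q(t-t_0)}\|\xi(t_0)\|_2\qquad\text{for }t_0\le t\text{ in }J .
\end{equation}

\paragraph{Step 4: (iii) implies (i).}
We use the classical local theory (see \cite[Appendix B]{BC16} and \cite[Theorem 1.2]{Hayat}). Near a fluvial steady state with $a\ne-\lambda_2(L)$, a compatible $H^2$ datum generates a unique local solution with $W\in X(J)$, and this solution can be continued as long as it stays close to the steady state in $H^2\times\R$.

In one space dimension, $\tn{\cdot}_2$ is an algebra norm, up to a constant. The maps $F$ and $S$ are smooth in $W$, the slope is $C^2$, and the equations express time derivatives through space derivatives. A solution of the nonlinear system therefore satisfies
\[
\tn{W-W_Q^*}_2+\tn{B-B^*}_2\le K\big(\|W_1-W_Q^*\|_{H^3}+\|\xi\|_2\big)
\]
whenever the right-hand side is small. So for each $Q\in I$ there is $\eta_Q>0$ such that, as long as
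\begin{equation}\label{boot}
\|W_1(t)-W^*_Q\|_{H^3}\le2\eta_Q\qquad\text{and}\qquad\|\xi(t)\|_2\le\eta_Q,
\end{equation}
the solution can be continued, is an $\eps_Q$-solution, and satisfies \eqref{decay}.

Cover $I$ by finitely many of the open sets $\{Q':\|W^*_{Q'}-W^*_Q\|_{H^3}<\eta_Q\}$. Let $\eta$ and $\gamma$ be the smallest of the corresponding $\eta_Q$ and $\gamma_Q$, and let $M$ be the largest $M_Q$. Choose $T$ with $Me^{-\gamma T}\le1/2$.

Let $W_1$ be $\delta$-slow in $I$. Subtracting the equation of $W^*_{Q_0(t)}$ from that of $W_1$ gives $|Q_0'(t)|\le\|\partial_tW_1(t)\|_{L^\infty}\le K\delta$. Consequently
\[
\|W_1(t)-W^*_{Q_0(t_0)}\|_{H^3}\le K(1+T)\delta\qquad\text{for }t\in[t_0,t_0+T],
\]
and we choose $\delta$ so that this is at most $\eta$. For every $t_0$, the first inequality in \eqref{boot} then holds on $[t_0,t_0+T]$ for one $Q$ of the finite family. Assume that $M\|\xi(t_0)\|_2<\eta$. By \eqref{decay} and continuity, the solution exists on $[t_0,t_0+T]$, is bounded there by $M\|\xi(t_0)\|_2$, and satisfies $\|\xi(t_0+T)\|_2\le\frac12\|\xi(t_0)\|_2$. Iterating this estimate proves (i). \qed

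\subsection{Proof of Theorem \ref{th2}}
We first show that $b_*$ is finite. Since $Y$ is continuous, only large $\omega$ matter. Assume that $\Re Y(i\omega)\le\alpha_1$, and write $e^{-i\omega\tau}=e^{i\phi}$ with $|\phi|\le\pi$. The map $\phi\mapsto\Y(\theta e^{i\phi})$ is a regular parametrization of a circle, whose leftmost point $\alpha_1$ is reached at $\phi=0$. Also, $\Y_1(1)$ is real. Hence
\[
\Re\Y(\theta e^{i\phi})\ge\alpha_1+\phi^2/K,\qquad|\Im\Y(\theta e^{i\phi})|+|\Im\Y_1(e^{i\phi})|\le K|\phi| .
\]
The real part of \eqref{Yasy} gives $\phi^2\le K(|\phi|/\omega+1/\omega^2)$, and so $|\phi|\le K/\omega$. The imaginary part then gives $\omega|\Im Y(i\omega)|\le K$. If $\Re Y(i\omega)\ge\alpha_2$, the same argument applies with $e^{-i\omega\tau}=-e^{i\phi}$ and the rightmost point of the circle. Thus $b_*<\infty$.

By Theorem \ref{th1}, it remains to check that \eqref{C1} implies \eqref{C2} outside the rectangles \eqref{rect}. Assume \eqref{C1}. By Lemma \ref{lem1} and \eqref{values}, for $\omega>0$ the number $\Re Y(i\omega)$ lies in $[0,\alpha_3]$, and in $(0,\alpha_3)$ if $k>0$. If $k=0$, or if $k>0$ and $a\notin(-\alpha_3,0)$, it follows that $n=0$, and \eqref{C2} holds. In the remaining case $|b|>b_*$. Since $\Re Y(i\omega_j)=-a\notin(\alpha_1,\alpha_2)$, we have $|b_j|\le b_*<|b|$ for every $j$, and \eqref{C2} holds again. \qed

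\begin{rmk}[Explicit bounds]
For $a$ in $(-\alpha_1,0)$ or in $(-\alpha_3,-\alpha_2)$, the frequencies to be examined in \eqref{C2} lie in an explicit interval. Let $\mu_i=m_i/\sigma$, $\mu=|\mu_1|+|\mu_2|$ and
\[
\Omega=\mu(0)+\mu(L)+\int_0^L\big(|\mu_1'|+|\mu_2'|+5\sigma\mu^2\big)\,dx .
\]
By \eqref{ric}, the function $\tilde r=r-(\mu_2-\mu_1r^2)/s$ satisfies
\[
s\big(\tilde r'+(s\sigma+m)\tilde r\big)=\mu_1'r^2-\mu_2'-m(\mu_2-\mu_1r^2)+2\mu_1r(1-r)(m_2-m_1r).
\]
Since $|r|\le1$, this yields $|r(L,i\omega)|\le\theta+\Omega/\omega$. On the other hand $\Y(1/R)=-a$, so $\Re\Y(r)=-a$ forces $|r|\ge1/|R|$. Finally $|\Im Y|\le\alpha_3/2$. Therefore
\[
\omega_j\le\frac{\Omega}{1/|R|-\theta},\qquad |b_j|\le\frac{\alpha_3\,\Omega}{2(1/|R|-\theta)} .
\]
In particular, \eqref{C1} is sufficient as soon as $|b|$ exceeds the last bound.
\end{rmk}

\section{Conclusion}
We have characterized the PI gains that stabilize the nonlinear Saint-Venant equations with any friction and slope. Without friction they are those of \cite{Hayat}. With friction the region is strictly larger and, outside a bounded set, it is described by the explicit condition \eqref{C1}. Inside that set the test \eqref{C2} is finite but requires solving a Riccati equation, and Proposition \ref{p1} shows that the stabilizing integral gains need not form an interval. We do not know whether they do for uniform steady states. Our results are local in $H^2$ and concern one channel. The exact region for a cascade or a network of channels is a natural next question.

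\appendix
\section{Proof of Lemma \ref{lem2}}\label{appA}
We use the classical diagonalization of systems with a large parameter \cite[Chapter 6]{CL}. By \eqref{phi}, $\psi'=(s\Lambda+N)\psi$, where
\[
\Lambda=\begin{pmatrix}-\sigma&0\\0&0\end{pmatrix},\qquad N=\begin{pmatrix}-m&m_2\\-m_1&0\end{pmatrix}
\]
are real and of class $C^2$. Since $\sigma>0$, the map $P\mapsto[\Lambda,P]=\Lambda P-P\Lambda$ is invertible on off-diagonal matrices. Let $N_0$ be the diagonal part of $N$. We define real off-diagonal matrices $P_1\in C^2$ and $P_2\in C^1$ by
\[
[\Lambda,P_1]=N_0-N,\qquad[\Lambda,P_2]=P_1'+P_1N_0-NP_1+N_1,
\]
where $N_1$ is the diagonal part of $NP_1$. Put $P=\mathrm{Id}+P_1/s+P_2/s^2$ and $\Sigma=s\Lambda+N_0+N_1/s$. These choices give
\[
P'+P\Sigma-(s\Lambda+N)P=O(|s|^{-2}),\qquad\text{hence}\qquad (P^{-1}\psi)'=\big(\Sigma+O(|s|^{-2})\big)P^{-1}\psi .
\]
The matrix $\Sigma$ is diagonal, and $\exp\int_y^x\Sigma$ is bounded uniformly for $y\le x$, $\Re s\ge-1$ and $|s|\ge1$. By Duhamel's formula and Gronwall's lemma,
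\[
\psi(L,s)=P(L)\exp\Big(\int_0^L\Sigma\Big)P(0)^{-1}\begin{pmatrix}1\\1\end{pmatrix}+O(|s|^{-2}).
\]
Here $\exp\int_0^L\Sigma=\operatorname{diag}(\theta e^{-s\tau},1)\exp\big(s^{-1}\int_0^LN_1\big)$. The lemma follows by expanding the last factor, $P(L)$ and $P(0)^{-1}$ in powers of $1/s$. \qed

\section{Proof of Lemma \ref{lem3}}\label{appB}
Let $\xi$ be an $\eps$-solution with $\eps$ small, and write $A=F(W)$. The matrices $A$, $A^{-1}$ and $B$ are bounded in $C^1(J\times[0,L])$. The quantity $\ell=\|U\|_{C^1([0,L])}+|z|$ is of lower order: for every $\eta>0$,
\begin{equation}\label{interp}
\ell\le\eta\|\xi\|_2+K_\eta\|\xi\|_0 .
\end{equation}
From \eqref{pert} we get $\tn U_2\le K\|\xi\|_2$ and $\partial_t^2U=A^2\partial_x^2U+O(\ell)$. Set $v=\mathcal T(W)\partial_tU$ and $w=\mathcal T(W)\partial_t^2U$. Then
\begin{equation}\label{equiv}
\|v\|_{L^\infty}+|\ddot z|\le K\ell,\qquad\|w\|_{L^2}\le K\|\xi\|_2,\qquad\|\xi\|_2\le K\big(\|w\|_{L^2}+\|\xi\|_0\big).
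\end{equation}
In this appendix $\lambda_i(t,x)$ are the speeds of $W$, while $m_i(x)$ and $R$ still refer to $W^*$.

Differentiating \eqref{pert} twice in time gives
\[
(\partial_t+A\partial_x+B)\partial_t^2U=-2\partial_tA\,\partial_t\partial_xU-\partial_t^2A\,\partial_xU-2\partial_tB\,\partial_tU-\partial_t^2B\,U .
\]
The right-hand side is $O(\eps\|\xi\|_2)$ in $L^2$. Moreover $W-W^*=O(\eps)$ in $C^1$ and $B-B^*=O(\eps)$ in $L^\infty$. Comparing with \eqref{linu}, we obtain
\begin{equation}\label{w}
\frac{\partial_tw_1}{\lambda_1}+\partial_xw_1=-m_1w_1+m_2w_2+\mathfrak r_1,\qquad
\frac{\partial_tw_2}{\lambda_2}-\partial_xw_2=m_1w_1-m_2w_2+\mathfrak r_2,
\end{equation}
with $\|\mathfrak r\|_{L^2}\le K\eps\|\xi\|_2$.

These are transport equations with nonvanishing $C^1$ speeds and sources in $L^2$. Integration along the characteristics shows that $w$ has traces in $L^2_{\rm loc}(J)$ at $x=0$ and $x=L$, and justifies the integrations by parts below. The traces of $\partial_t^2U$ are the time derivatives of those of $\partial_tU$. Since \eqref{lbc} is linear with constant coefficients, $(w,\ddot z)$ satisfies \eqref{bcu}. Thus
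\begin{equation}\label{bcw}
w_1(t,0)=w_2(t,0),\qquad w_2(t,L)=(R+O(\eps))\,w_1(t,L)+O(\ell).
\end{equation}

By \eqref{HF}, we can fix $\beta>0$ with $(1+\beta)e^{2\beta L}\theta^2R^2<1$. Define
\[
f_1=e^{2\int_0^xm_1-\beta x},\qquad f_2=(1+\beta)e^{-2\int_0^xm_2+\beta x},\qquad f_3=2(f_1m_2+f_2m_1),
\]
and
\[
\mathcal V_a=\int_0^L\Big(\frac{f_1}{\lambda_1}w_1^2+\frac{f_2}{\lambda_2}w_2^2\Big)dx,\qquad
\mathcal V_b=-\int_0^L\frac{\lambda_1f_3}{\lambda_1+\lambda_2}\,v_1w_2\,dx .
\]
From \eqref{w},
\[
\dot{\mathcal V}_a=\big[f_2w_2^2-f_1w_1^2\big]_0^L-\beta\int_0^L(f_1w_1^2+f_2w_2^2)\,dx+\int_0^Lf_3w_1w_2\,dx+O(\eps\|\xi\|_2^2).
\]
The ratio $f_2/f_1$ equals $1+\beta$ at $0$ and $(1+\beta)e^{2\beta L}\theta^2$ at $L$. Write $|w|_\partial^2=|w(t,0)|^2+|w(t,L)|^2$. By \eqref{bcw} and Young's inequality, for small $\eps$ the boundary term is at most $-|w|_\partial^2/K+K\ell^2$.

The term $\mathcal V_b$ is a compensator of Kawashima type, as in \cite{RZ,FR}, and its role is to cancel the integral of $f_3w_1w_2$. Differentiating \eqref{pert} once in time gives $\partial_tv_1=w_1+O(\ell)$ and $\partial_xv_1=-w_1/\lambda_1+O(\ell)$. Using the second equation of \eqref{w} and integrating by parts, we find
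\[
\dot{\mathcal V}_b=-\int_0^L\frac{\lambda_1f_3}{\lambda_1+\lambda_2}\Big(1+\frac{\lambda_2}{\lambda_1}\Big)w_1w_2\,dx+O\big(\ell\,(\|\xi\|_2+|w|_\partial)\big),
\]
and the first term is $-\int_0^Lf_3w_1w_2\,dx$. Adding the two identities and absorbing $\ell|w|_\partial$ in the boundary term, we get
\[
\dot{\mathcal V}_a+\dot{\mathcal V}_b\le-\|w\|_{L^2}^2/K+K\ell\|\xi\|_2+K\eps\|\xi\|_2^2 .
\]
Finally, $|\mathcal V_b|\le K\ell\|\xi\|_2$ and $\frac d{dt}\|\xi\|_0^2\le K\ell^2$. By \eqref{interp} and \eqref{equiv}, the function $\mathcal V=\mathcal V_a+\mathcal V_b+K_1\|\xi\|_0^2$ has the required properties when $K_1$ is large and $\eps$ is small. \qed

\section{Proof of Proposition \ref{p1}}\label{appC}
The example is a long channel with weak friction, which is uniform except for a shallow pool near the gate.

\paragraph{The channel.}
Let $\omega_0=\arccos(1/4)$. Let $\zeta$ be a smooth even probability density with support in $(-1,1)$, whose Fourier transform satisfies $0\le\hat\zeta\le1$ and $\hat\zeta(\omega_0)\ge0.99$. The convolution square of a narrow even density has these properties. Define $\Phi\in C_c^\infty(0,3)$ by $\Phi'(y)=\zeta(y-1)-\zeta(y-2)$, and set
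\[
G(\omega)=\int\Phi'(y)e^{-i\omega y}dy=\hat\zeta(\omega)\big(\cos\omega-\cos2\omega+i\sin\omega\,(2\cos\omega-1)\big).
\]
Then $|G(\omega)|\le\omega$ for $\omega>0$, $\Re G(\omega_0)>1.11$ and $\Im G(\omega_0)<0$. At the zeros of $\sin\omega\,(2\cos\omega-1)$, the function $\cos\omega-\cos2\omega$ equals $0$, $-2$ or $1$. So there is $g_0>0$ such that, for $\omega>0$,
\begin{equation}\label{G}
\Re G(\omega)\ge1.05\quad\Longrightarrow\quad\omega\ge1\ \text{ and }\ |\Im G(\omega)|\ge g_0 .
\end{equation}

Fix $H_c$ and $Q$ with $0<Q<\sqrt{gH_c^3}$. Let $\eps>0$ be small, $k=\eps^3$, and $\tau>3$. We prescribe the height in the variable $y=\int_0^x\sigma\in[0,\tau]$ by $H=H_c\exp(4\eps\Phi(\tau-y))$. Then $dx=dy/\sigma$ defines $x$ and $L$, and \eqref{steady} defines a smooth slope for which $(H,Q/H)$ is a fluvial steady state. For $s=i\omega$, equation \eqref{ric} becomes
\begin{equation}\label{ricy}
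\partial_yr=-sr+(1-r)(d_2-d_1r)-\eps\Phi'(\tau-y)(1-r^2).
\end{equation}
By \eqref{mi}, the coefficients satisfy $0<d_1<d_2=O(\eps^3)$, and on $[0,\tau-3]$ they are constants independent of $\tau$. All the estimates below are uniform in $\omega>0$.

\paragraph{The reflection coefficient.}
With these constants, the map $r\mapsto d_2/(s+d_2+d_1(1-r))$ sends the closed unit disc into itself, so it has a fixed point $r_\infty$. This point is an equilibrium of \eqref{ricy} on $[0,\tau-3]$. It satisfies $\Re r_\infty\ge0$ and $sr_\infty=O(\eps^3)$. On this interval,
\[
\partial_y(r-r_\infty)=\big(-s-d_1-d_2+d_1(r+r_\infty)\big)(r-r_\infty),
\]
and the coefficient has real part at most $d_1-d_2<0$. We take $\tau$ so large that $|r-r_\infty|\le\eps^3$ at $y=\tau-3$ and $\theta\le\eps^3$. On $[\tau-3,\tau]$ we have
\[
(\partial_y+s)(r-r_\infty)=-\eps\Phi'(\tau-y)(1-r^2)+O(\eps^3).
\]
This gives first $r-r_\infty=O(\eps)$, and then $r-r_\infty=-\eps(1-r_\infty^2)G(\omega)+O(\eps^2)$ at $y=\tau$. Since $|r_\infty G|\le|sr_\infty|=O(\eps^3)$,
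\begin{equation}\label{born}
r(L,i\omega)=r_\infty-\eps G(\omega)+O(\eps^2).
\end{equation}

\paragraph{The gains.}
Take $a=-\Re Y(i\omega_0)$. By \eqref{born},
\[
Y(i\omega_0)=\lambda_2(L)+\eps|\Y'(0)|G(\omega_0)+O(\eps^2),
\]
whereas $\alpha_2=\lambda_2(L)+O(\eps^3)$. For small $\eps$ we thus have $a<-\alpha_2$. Moreover $\omega_0$ is one of the $\omega_j$, and the corresponding $b_j$ is negative. For this value of $b$, condition \eqref{C2} fails.

We claim that $\Im Y(i\omega)\neq0$ on the set $E=\{\omega>0:\Re Y(i\omega)\ge-a\}$. Otherwise, for some $\omega\in E$, the number $r(L,i\omega)$ is real and at most $\Y^{-1}(-a)\le-1.1\eps$. As $\Re r_\infty\ge0$, \eqref{born} gives $\Re G(\omega)\ge1.05$. Then \eqref{G} gives $r_\infty=O(\eps^3)$ and $|\Im r(L,i\omega)|\ge\eps g_0-O(\eps^2)>0$, a contradiction.

The function $\Re Y(i\omega)+a$ is negative near $0$ and near infinity, so $E$ is a finite union of disjoint compact intervals, possibly reduced to points. On each of them, the $b_j$ are nonzero and have the same sign, and the $\iota_j$ add up to $0$. Hence $\sum_{j:\,b_j<0}\iota_j=0$, and \eqref{C2} holds for all $b<0$ close to $0$. It also holds for $b<-b_*$. Theorem \ref{th1} completes the proof. \qed

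\section{Proof of Proposition \ref{p2}}\label{appD}
We use a resonant inflow to focus the characteristics. The same mechanism is known for a string with a periodically moving end \cite{Cooper}.

\paragraph{The target.}
Let $(H_c,V^*)$ be the constant steady state associated with an interior point of $I$, and let $\omega=2\pi/\tau$. Let $\varrho$ be a smooth function, equal to $0$ for $t\le\tau$ and to $1$ for $t\ge2\tau$. We solve \eqref{SVeq} as an evolution in $x$, starting from
\[
H_1(t,L)=H_c,\qquad V_1(t,L)=V^*+\eps\varrho(t)\cos\omega t,\qquad t\in\R .
\]
For small $\eps$ there is a smooth solution on $\R\times[0,L]$, which differs from the steady state by $O(\eps)$ in every $C^p$ norm. By finite speed of propagation, it is steady for $t\le0$ and $\tau$-periodic for $t\ge3\tau$. With $Q_0(t)=H_1V_1(t,0)$, it is a target trajectory, $\delta$-slow in $I$ if $\eps$ is small.

\paragraph{An attracting characteristic.}
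For large $t$, let $T_1(t)$ be the crossing time of the characteristic that reaches $x=L$ at time $t$, and let $T_2(t)$ be that of the characteristic that leaves $x=L$ at time $t$. The Riemann invariants $\Gamma_\pm=V\pm2c$ are constant along their respective characteristics, and
\[
\lambda_1=(3\Gamma_++\Gamma_-)/4,\qquad\lambda_2=-(\Gamma_++3\Gamma_-)/4 .
\]
Along each of the two characteristics, the transported invariant is perturbed by $\eps\cos\omega t$. To first order, the other one is perturbed by $\eps\cos\omega(t\mp\sigma(L-x))$, whose integral over $[0,L]$ is zero. Therefore, in the $C^1$ norm and with the speeds of the steady state,
\[
T_1(t)+T_2(t)=\tau+\frac{3\eps L}4\Big(\frac1{\lambda_2^2}-\frac1{\lambda_1^2}\Big)\cos\omega t+O(\eps^2).
\]
Since $\lambda_2<\lambda_1$, for small $\eps$ there is a large $t_*$ with $(T_1+T_2)(t_*)=\tau$ and $(T_1+T_2)'(t_*)<0$. We fix such an $\eps$. The broken characteristic through $(t_*,L)$, reflected at both ends, is $\tau$-periodic from then on. The derivative of its return map is
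\[
\vartheta=\frac{1+T_2'(t_*)}{1-T_1'(t_*)}\in(0,1),
\]
and this number does not depend on the gains.

\paragraph{Growth of a narrow pulse.}
From now on $c$, $\lambda_i$ and $R=R(t)$ are those of the target. Write $h=h_1+h_2$, $q=\lambda_1h_1-\lambda_2h_2$, $D_1=\partial_t+\lambda_1\partial_x$ and $D_2=\partial_t-\lambda_2\partial_x$. The Riemann invariants give $D_i\lambda_i=-D_ic$. The system linearized at the target is then
\[
\partial_th_1+\partial_x(\lambda_1h_1)=\frac{h_1D_1c-h_2D_2c}{2c},\qquad
\partial_th_2-\partial_x(\lambda_2h_2)=\frac{h_2D_2c-h_1D_1c}{2c},
\]
with $\lambda_1h_1=\lambda_2h_2$ at $0$, $\lambda_2h_2=R\lambda_1h_1+O(|z|)$ at $L$, and $\dot z=h(t,L)$.

Suppose that the target is exponentially stable. Smooth perturbations with compact support in $(0,L)$ and $z=0$ are compatible. Letting their amplitude tend to $0$ and taking a weak limit, we see that the corresponding linearized solutions satisfy
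\begin{equation}\label{lindecay}
\|\xi(t)\|_2\le Ke^{-\gamma(t-t_0)}\|\xi(t_0)\|_2 .
\end{equation}
Let $(t_0,x_0)$, with $t_0>t_*$ and $0<x_0<L$, lie on a rightward leg of the periodic characteristic. Take the datum $h_1=\chi((x-x_0)/\eta)$, $h_2=0$, $z=0$, where $\chi\in C_c^\infty(\R)$ is not zero and $\eta\to0$. Fix an integer $N\ge1$.

First drop $z$ and the terms that couple $h_1$ and $h_2$ in the interior. Then each $h_i/\sqrt c$ is transported as a density. Its mass is preserved by the reflection at $0$ and multiplied by $R(t)$ by the reflection at $L$. The solution of this decoupled problem thus satisfies
\begin{equation}\label{pulse}
h_1(t_0+N\tau,\,x_0+\eta\vartheta^Ny)\longrightarrow\big(R(t_*)/\vartheta\big)^N\chi(y)\qquad\text{as }\eta\to0,
\end{equation}
locally uniformly in $y$.

On $[t_0,t_0+N\tau]$ this solution is bounded, and each $h_i$ is supported within $O(\eta)$ of the legs of its own family. The characteristics of the other family and the line $x=L$ cross these legs transversally, so the dropped terms have integrals of size $O(\eta)$ along them. By Gronwall's lemma along the characteristics, the true linearized solution differs from the decoupled one by $O(\eta)$ in $L^\infty$. It therefore satisfies \eqref{pulse} as well. By weak lower semicontinuity,
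\[
\liminf_{\eta\to0}\ \eta^{3/2}\|\partial_x^2h_1(t_0+N\tau,\cdot)\|_{L^2}\ge\big(|R(t_*)|\,\vartheta^{-5/2}\big)^N\|\chi''\|_{L^2}.
\]
Since $\|\xi(t_0)\|_2\le K\eta^{-3/2}$ and $N$ is arbitrary, \eqref{lindecay} forces $|R(t_*)|\,\vartheta^{-5/2}<1$. But $\vartheta<1$, and $R(t_*)\to1$ as $a\to0$. This inequality therefore fails for all small $a>0$, whatever $b$ is. \qed

\begin{thebibliography}{99}
\bibitem{BABM} I. Balogoun, J. Auriol, I. Boussaada and G. Mazanti. A novel necessary and sufficient condition for the stability of $2\times2$ first-order linear hyperbolic systems. arXiv:2412.13929, 2024.

\bibitem{SV} A. Barr\'e de Saint-Venant. Th\'eorie du mouvement non permanent des eaux, avec application aux crues des rivi\`eres et \`a l'introduction des mar\'ees dans leur lit. \emph{C. R. Acad. Sci. Paris}, 73, 1871.

\bibitem{BC16} G. Bastin and J.-M. Coron. \emph{Stability and Boundary Stabilization of 1-D Hyperbolic Systems}. Birkh\"auser, 2016.

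\bibitem{BC19} G. Bastin and J.-M. Coron. Exponential stability of PI control for Saint-Venant equations with a friction term. \emph{Methods Appl. Anal.}, 26(2):101--112, 2019.

\bibitem{BCT} G. Bastin, J.-M. Coron and S. O. Tamasoiu. Stability of linear density-flow hyperbolic systems under PI boundary control. \emph{Automatica}, 53:37--42, 2015.

\bibitem{CL} E. A. Coddington and N. Levinson. \emph{Theory of Ordinary Differential Equations}. McGraw-Hill, 1955.

\bibitem{Cooper} J. Cooper. Asymptotic behavior for the vibrating string with a moving boundary. \emph{J. Math. Anal. Appl.}, 174:67--87, 1993.

\bibitem{CH} J.-M. Coron and A. Hayat. PI controllers for 1-D nonlinear transport equation. \emph{IEEE Trans. Automat. Control}, 64(11):4570--4582, 2019.

\bibitem{CN} J.-M. Coron and H.-M. Nguyen. Dissipative boundary conditions for nonlinear 1-D hyperbolic systems: sharp conditions through an approach via time-delay systems. \emph{SIAM J. Math. Anal.}, 47(3):2220--2240, 2015.

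\bibitem{EN} K.-J. Engel and R. Nagel. \emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer, 2000.

\bibitem{FR} G. Faye and L. M. Rodrigues. Exponential asymptotic stability of Riemann shocks of hyperbolic systems of balance laws. arXiv:2207.12686, 2022.

\bibitem{FRYZ} G. Faye, L. M. Rodrigues, Z. Yang and K. Zumbrun. Existence and stability of nonmonotone hydraulic shocks for the Saint Venant equations of inclined thin-film flow. arXiv:2307.10657, 2023.

\bibitem{Hayat} A. Hayat. PI controllers for the general Saint-Venant equations. \emph{J. \'Ec. polytech. Math.}, 9:1431--1472, 2022. Statements are numbered as in arXiv:2108.02703.

\bibitem{HHS} A. Hayat, Y. Hu and P. Shang. PI control for the cascade channels modeled by general Saint-Venant equations. \emph{IEEE Trans. Automat. Control}, 69, 2024.

\bibitem{HS} A. Hayat and P. Shang. A quadratic Lyapunov function for Saint-Venant equations with arbitrary friction and space-varying slope. \emph{Automatica}, 100:52--60, 2019.

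\bibitem{HWZ} X. Huang, Z. Wang and S. Zhou. The dichotomy property in stabilizability of $2\times2$ linear hyperbolic systems. arXiv:2308.09235, 2023.

\bibitem{LF} X. Litrico and V. Fromion. \emph{Modeling and Control of Hydrosystems}. Springer, 2009.

\bibitem{RZ} L. M. Rodrigues and K. Zumbrun. Periodic-coefficient damping estimates, and stability of large-amplitude roll waves in inclined thin film flow. \emph{SIAM J. Math. Anal.}, 48(1):268--280, 2016.

\bibitem{XS} C.-Z. Xu and G. Sallet. Multivariable boundary PI control and regulation of a fluid flow system. \emph{Math. Control Relat. Fields}, 4(4):501--520, 2014.
\end{thebibliography}
\end{document}
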